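# A short proof of the Fitzsimmons–Yano limit theorems for time-changed Brownian excursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitzsimmons and Yano proved an almost-everywhere convergence theorem for time-changed Brownian excursions and deduced a conditional limit theorem for one-dimensional diffusions. We derive both from a single elementary tail bound for local time, proved by the strong Markov property, scaling and time reversal. The proof needs no Williams decomposition, Ray–Knight theorem, law of the iterated logarithm, Itô formula or Potter bounds. A short complement removes the extra hypothesis at the origin from the conditional limit theorem.

## 1. Introduction

### Notation

Let $E$ be the space of continuous paths $e:[0,\infty)\to[0,\infty)$ that stay at $0$ after their lifetime $\zeta=\inf\{t>0:e(t)=0\}$, with the locally uniform topology. Write $M$ for the maximum, $\tau_b$ for the hitting time of $b$, $\theta_te=e(t+\cdot)$ for the shift, and $\|\cdot\|$ for the supremum norm. For a measure $\mu$, write $\mu[F;B]=\int_BF\,d\mu$.

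Let $Q^y$ be the law of Brownian motion started at $y$ and absorbed at $0$. Let $\mathbf n$ be Itô's measure of positive Brownian excursions, normalized by $\mathbf n(M\ge b)=1/b$. Local time is normalized by
$$\int_0^{t\wedge\zeta}f(e(s))\,ds=2\int_0^\infty f(z)\,\ell(t,z)\,dz. \tag{1}$$

A *string* is a strictly increasing right-continuous function $m:(0,\infty)\to\mathbb R$. The class $\mathcal M$ consists of the strings with $\int_{(0,1]}z\,dm(z)<\infty$. The *clock* of $m$ is
$$A_m(t)=\int_{(0,\infty)}\ell(t,z)\,dm(z).$$

Suppose $A_m(\zeta)<\infty$. Then $A_m$ is continuous by dominated convergence. It is strictly increasing on $[0,\zeta]$, because for $s<t\le\zeta$ the continuous function $\ell(t,\cdot)-\ell(s,\cdot)\ge0$ is not identically zero, and $dm$ charges every open interval. So we can define $e_m\in E$, with lifetime $A_m(\zeta)$, by
$$e_m(A_m(s))=e(s),\qquad 0\le s\le\zeta .$$

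For $m\in\mathcal M$, the image of $Q^y$ under $e\mapsto e_m$ is the law $Q^y_m$ of the $\frac{d}{dm}\frac{d}{dz}$-diffusion started at $y$ and absorbed at $0$ [IM, Ch. 5]. The image of $\mathbf n$ is the *generalized excursion measure* $\mathbf n_m$. Remark 5 below shows that it is well defined.

### The theorems

The main theorem of Fitzsimmons and Yano is the following.

**Theorem 1** ([FY, Theorem 2.9]). *Let $m_\lambda,m\in\mathcal M$. Suppose that $m_\lambda(z)\to m(z)$ as $\lambda\to\infty$ at every continuity point of $m$, and that*
$$\lim_{\delta\downarrow0}\limsup_{\lambda\to\infty}\int_{(0,\delta]}z\log\log(1/z)\,dm_\lambda(z)=0. \tag{2}$$
*Then, $\mathbf n$-almost everywhere, $\|A_{m_\lambda}-A_m\|\to0$ and $\|e_{m_\lambda}-e_m\|\to0$.*

For its application, fix $\alpha>0$ and a positive function $K$ that is slowly varying at infinity. Consider the condition
$$\lim_{r\to\infty}\frac{m(rz)-m(r)}{r^{1/\alpha-1}K(r)}=m_*(z):=\int_1^z\alpha^{-1}s^{1/\alpha-2}\,ds\qquad\text{for all }z>0. \tag{R}$$
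Let $u=u(\lambda)\to\infty$ satisfy $u^{1/\alpha}K(u)\sim\lambda$.

**Theorem 2.** *Let $m\in\mathcal M$ satisfy* (R). *For every $x>0$ and every bounded continuous $F:E\to\mathbb R$,*
$$Q^x_m\Big[F\big(e(\lambda\,\cdot)/u(\lambda)\big)\ \Big|\ \zeta>\lambda\Big]\longrightarrow\mathbf n_{m_*}[F\mid\zeta>1]\qquad(\lambda\to\infty).$$

On $[0,1]$ the limit is the Bessel meander of dimension $2-2\alpha$, in natural scale. Theorem 2.16 of [FY] is this conclusion under any one of the following assumptions, in which $r\to\infty$.

- **(A1)** $\alpha<1$, $m(0+)$ is finite, and $m(r)\sim(1-\alpha)^{-1}r^{1/\alpha-1}K(r)$.
- **(A2)** $\alpha=1$, $m(0+)$ is finite, and $(m(rz)-m(r))/K(r)\to\log z$ for all $z>0$.
- **(A3)** $\alpha>1$, $m(\infty)-m(r)\sim(\alpha-1)^{-1}r^{1/\alpha-1}K(r)$, and $(m(\infty)-m(z))/z^{1/\alpha-1}$ has a finite limit as $z\downarrow0$.

Each of these gives (R) by subtraction. Each also gives
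$$\int_{(0,1]}z^\beta\,dm(z)<\infty\quad\text{for some }\beta\in(0,1). \tag{P}$$
Indeed, this integral equals $\int_0^1\beta z^{\beta-1}(m(1)-m(z))\,dz$, which in all three cases is finite for $\beta>\max(0,1-1/\alpha)$.

### Previous work

Li, Shiga and Tomisaki [LST] proved the conditional limit theorem for $\alpha<1$.

Fitzsimmons and Yano prove Theorem 1 by using three substantial theorems in succession. Williams's decomposition passes to three-dimensional Bessel processes. A Ray–Knight theorem identifies their local times as squared Bessel processes. The law of the iterated logarithm then bounds those processes.

For the conditional limit theorem they face the further obstacle that $\mathbf n$ is infinite. They control the low excursions by a second use of Williams and Ray–Knight, followed by an exponential Chebyshev bound, Itô's formula and the exponential integrability of quadratic Wiener functionals. They check tightness in three separate cases, two of them by Potter-type theorems.

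Yano [Y] later quoted Theorem 1 and stated, in his Remark 5.4, that the hypothesis at the origin in the conditional limit theorem can be weakened to $\int_{0+}z\log\log(1/z)\,dm<\infty$. Berger, Béthencourt and Tardif [BBT, Appendix C.2] prove related estimates, again through Williams and Ray–Knight. I know of no earlier proof of Theorem 1 that avoids this route.

### What is new

1. All the probabilistic tools just listed are replaced by Lemma 3, which is proved directly in three short steps.
2. Summing that bound in two ways gives the estimate needed for Theorem 1 and a *fixed set of finite measure* containing every excursion relevant to Theorem 2. The conditional limit theorem then follows by bounded convergence.
3. One recursion handles (A1), (A2) and (A3) together.
4. Theorem 2 assumes nothing at the origin beyond $m\in\mathcal M$, which is the condition for the diffusion to reach $0$.

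Sections 2–5 prove both theorems of [FY] at full strength. Section 6 is needed only for item 4.

Several ideas are borrowed. Coupling by time change goes back to Stone [S]. The splitting of the clock at a small level and the use of a shifted excursion follow [FY]. The splitting of the string in Section 6 follows [Y, Lemma 5.3]. The iteration in Lemma 3 is the classical one associated with Khas'minskii's lemma. Bass [B] and Davis [D] used subadditivity and scaling to study the supremum of local time without Ray–Knight. No result of these papers is assumed.

## 2. Preliminaries

We use the following textbook facts; see [RY, Chs. VI and XII].

**(F1) Local time.** Under $Q^y$ with $y>0$, and under $\mathbf n$, almost every path has $0<\zeta<\infty$ and a local time that is jointly continuous on $[0,\infty)^2$. Under $\mathbf n$, $e(0)=0$.

**(F2) Markov property.** The family $(Q^y)$ is strong Markov. For $b>0$ and measurable $G\ge0$,
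$$\mathbf n[G(\theta_{\tau_b}e);M\ge b]=b^{-1}Q^b[G].$$

**(F3) Symmetries.** The map $e\mapsto e^r:=e(r^2\,\cdot)/r$ sends $Q^y$ to $Q^{y/r}$ and $\mathbf n$ to $r^{-1}\mathbf n$. The reversal $\hat e(t)=e((\zeta-t)^+)$ preserves $\mathbf n$.

We discard the null set in (F1). By (1) and continuity, local time is additive along the path and vanishes at levels not yet visited. Also, $\ell(\zeta,\cdot)$ is unchanged by reversal, and $e^r$ has local time $\ell(r^2t,rz)/r$.

We need one deterministic inequality. Let $\omega(f,\varepsilon)=\sup_{|s-t|\le\varepsilon}|f(s)-f(t)|$. If two strings $m,m'$ have finite clocks on a path $e$, then
$$\|e_{m'}-e_m\|\le\omega(e_m,\varepsilon),\qquad\text{where }\varepsilon=\|A_{m'}-A_m\|. \tag{3}$$
Indeed, if $t=A_{m'}(s)$, then $e_{m'}(t)=e_m(A_m(s))$ and $|A_m(s)-t|\le\varepsilon$. If $t>A_{m'}(\zeta)$, then $e_{m'}(t)=0=e_m(t+\varepsilon)$.

## 3. The tail bound

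Put $S_a(t)=\max_{0\le z\le a}\ell(t,z)$ and $S_a=S_a(\zeta)$.

**Lemma 3.** *There is a constant $c$ such that, for all $a,b,s>0$,*
$$\mathbf n(S_a\ge csa,\ M\ge b)\le\frac8b\,4^{-s}.$$

*Proof.* By (F1), $S_a(t)$ is finite and continuous in $t$. Additivity of local time gives
$$S_a\circ\theta_t\ \le\ S_a\ \le\ S_a(t)+S_a\circ\theta_t. \tag{4}$$

*Step 1: a bound uniform in the starting point.* Choose $\kappa>0$ with $Q^1(S_1\ge\kappa)\le1/4$. Then
$$Q^y(S_a\ge\kappa a)\le1/4\qquad\text{for all }y\ge0,\ a>0.$$
For $y=a$ this is scaling. The other cases reduce to $y=a$ by (4) and the strong Markov property. If $y>a$, a path started at $y$ has $S_a(\tau_a)=0$, so $S_a=S_a\circ\theta_{\tau_a}$. If $y<a$, a path started at $a$ passes through $y$, and $S_a\circ\theta_{\tau_y}\le S_a$.

*Step 2: iteration.* For an integer $k\ge0$, let $T=\inf\{t:S_a(t)\ge k\kappa a\}$. By continuity, $S_a(T)=k\kappa a$ when $T<\infty$. So (4), the strong Markov property and Step 1 give
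$$Q^y\big(S_a\ge(k+1)\kappa a\big)\le Q^y\big(T<\infty,\ S_a\circ\theta_T\ge\kappa a\big)\le\tfrac14\,Q^y(S_a\ge k\kappa a).$$
Hence $Q^y(S_a\ge s\kappa a)\le4^{1-s}$ for all real $s>0$.

*Step 3: covering the excursion.* An excursion with $M\ge b$ is covered by two overlapping pieces: the part after its first visit to $b$, and the part before its last visit to $b$. Therefore, with $G=S_a\circ\theta_{\tau_b}$,
$$S_a(e)\le G(e)+G(\hat e).$$
By (F3), (F2) and Step 2,
$$\mathbf n(S_a\ge2s\kappa a,\ M\ge b)\le2\,\mathbf n(G\ge s\kappa a,\ M\ge b)=\frac2b\,Q^b(S_a\ge s\kappa a)\le\frac8b\,4^{-s}.$$
Take $c=2\kappa$. ∎

**Corollary 4.**

(a) *For $\mathbf n$-almost every $e$, $\ \ell(\zeta,z)=O\big(z\log\log(1/z)\big)$ as $z\downarrow0$.*

(b) *There is a set $D$ with $\mathbf n(D)\le16$ outside which $\ell(\zeta,z)\le2cz\log_2(1/z)$ for all $z\in(0,1/2]$.*

*Proof.* (a) Fix $b$, and take $a=2^{-k}$ and $s=\log_2k$ for $k\ge2$. The bounds $8/(bk^2)$ are summable. By Borel–Cantelli, almost everywhere on $\{M\ge b\}$ we have $S_{2^{-k}}<c\,2^{-k}\log_2k$ for all large $k$. For such $k$ and $2^{-k-1}<z\le2^{-k}$, this gives
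$$\ell(\zeta,z)\le2cz\log_2\log_2(1/z).$$
Now let $b\downarrow0$ along a sequence.

(b) Take $a=2^{-k}$, $b=2^{-k-1}$ and $s=k$. The set
$$D=\bigcup_{k\ge1}\big\{S_{2^{-k}}\ge ck2^{-k},\ M\ge2^{-k-1}\big\}$$
has measure at most $\sum_{k\ge1}16\cdot2^{-k}=16$. Let $e\notin D$ and $2^{-k-1}<z\le2^{-k}$. Either $M<z$, in which case $\ell(\zeta,z)=0$, or $\ell(\zeta,z)<ck2^{-k}\le2cz\log_2(1/z)$. ∎

**Remark 5.** The covering in Step 3 also shows that $\mathbf n_m$ is defined for every $m\in\mathcal M$. The Green function of absorbed Brownian motion is $Q^b[\ell(\zeta,z)]=b\wedge z$, so $\mathbf n[\ell(\zeta,z);M\ge b]\le2z/b$. By Fubini, $\int_{(0,1]}\ell(\zeta,z)\,dm(z)<\infty$ almost everywhere. The levels above $1$ contribute a finite amount, since $\ell(\zeta,\cdot)$ is continuous with bounded support.

## 4. Proof of Theorem 1

Fix an excursion satisfying Corollary 4(a), say $\ell(\zeta,z)\le Cz\log\log(1/z)$ for small $z$. The rest of the argument is deterministic.

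Fix $t$, and let $\delta$ be a small continuity point of $m$. Since $\ell(t,\cdot)$ is continuous with bounded support, the convergence $m_\lambda\to m$ gives
$$\int_{(\delta,\infty)}\ell(t,z)\,dm_\lambda(z)\longrightarrow B_\delta:=\int_{(\delta,\infty)}\ell(t,z)\,dm(z)<\infty.$$
Consequently
$$B_\delta\le\liminf_\lambda A_{m_\lambda}(t)\le\limsup_\lambda A_{m_\lambda}(t)\le B_\delta+C\limsup_\lambda\int_{(0,\delta]}z\log\log(1/z)\,dm_\lambda(z).$$
By (2), the last term is finite for small $\delta$ and tends to $0$ as $\delta\downarrow0$. Since $B_\delta\uparrow A_m(t)$, we obtain $A_{m_\lambda}(t)\to A_m(t)<\infty$.

Nondecreasing functions that converge pointwise on a compact interval to a continuous function converge uniformly. All the clocks are constant after $\zeta$, so $\|A_{m_\lambda}-A_m\|\to0$. Since $e_m$ is uniformly continuous, (3) gives $\|e_{m_\lambda}-e_m\|\to0$. ∎

## 5. Proof of Theorem 2 under (P)

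This section covers (A1), (A2) and (A3). Write $A_*=A_{m_*}$ and $e_*=e_{m_*}$.

**Step 1: rescaling.** Put
$$y=\frac xu,\qquad m_\lambda(z)=\frac u\lambda\big(m(uz)-m(u)\big).$$
Then $y\to0$, and $m_\lambda\to m_*$ pointwise by (R). The scaling of local time gives
$$A_{m_\lambda}(t)[e^u]=\lambda^{-1}A_m(u^2t)[e], \tag{5}$$
where the brackets indicate the path. Hence $(e^u)_{m_\lambda}=e_m(\lambda\,\cdot)/u$. So under $Q^x_m$, the path $e(\lambda\,\cdot)/u$ has law $Q^y_{m_\lambda}$.

We will show that $0<\mathbf n_{m_*}(\zeta>1)<\infty$ and
$$y^{-1}Q^y_{m_\lambda}[F;\zeta>1]\longrightarrow\mathbf n_{m_*}[F;\zeta>1]. \tag{6}$$
Dividing (6) by its case $F=1$ then proves the theorem.

**Step 2: tightness.** Increase $\beta$ in (P), if necessary, so that $1-1/\alpha<\beta<1$. Put
$$I(r)=\int_{(0,r]}z^\beta\,dm(z),\qquad g(r)=r^\beta\big(m(r)-m(r/2)\big),\qquad J=I/g.$$
Clearly $I(r)\le I(r/2)+g(r)$. By (R), $g(r/2)/g(r)\to2^{1-\beta-1/\alpha}<1$. So there are $q<1$ and $r_0$ with
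$$J(r)\le qJ(r/2)+1\qquad(r\ge r_0).$$
Since $m$ is strictly increasing, $g$ is bounded away from $0$ on $[r_0/2,r_0]$, so $J$ is bounded there. Iterating the inequality shows that $J$ is bounded on $[r_0,\infty)$. Therefore
$$\int_{(0,1]}z^\beta\,dm_\lambda(z)=\frac{u^{1-\beta}I(u)}{\lambda}=J(u)\,|m_\lambda(1/2)|=O(1). \tag{7}$$
As $z\log_2(1/z)=o(z^\beta)$ at $0$, it follows that
$$\lim_{\delta\downarrow0}\limsup_{\lambda\to\infty}\int_{(0,\delta]}z\log_2(1/z)\,dm_\lambda(z)=0. \tag{8}$$
In particular (2) holds, and Theorem 1 applies to $m_\lambda\to m_*$.

**Step 3: a fixed set of finite measure.** By (8), choose $\delta\le1/2$ such that
$$2c\int_{(0,\delta]}z\log_2(1/z)\,dm_\lambda(z)\le\tfrac12$$
for all large $\lambda$. The set $D'=D\cup\{M\ge\delta\}$ has measure at most $16+1/\delta$. By Corollary 4(b), for all large $\lambda$,
$$A_{m_\lambda}(\zeta)\le\tfrac12\qquad\text{everywhere outside }D'. \tag{9}$$

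By Theorem 1, the same bound holds almost everywhere outside $D'$ for $A_*(\zeta)$. Thus $p:=\mathbf n(A_*(\zeta)>1)$ is finite. Replacing $e$ by $e^r$ multiplies $A_*(\zeta)$ by $r^{-1/\alpha}$, so (F3) gives
$$\mathbf n(A_*(\zeta)>t)=p\,t^{-\alpha}\qquad(t>0).$$
This shows that $\mathbf n(A_*(\zeta)=1)=0$. Since $A_*(\zeta)>0$ almost everywhere, it also shows that $p>0$.

**Step 4: bounded convergence.** On $\{M\ge y\}$ put
$$X_\lambda=(\theta_{\tau_y}e)_{m_\lambda}=e_{m_\lambda}\big(A_{m_\lambda}(\tau_y)+\cdot\big),$$
and elsewhere let $X_\lambda$ be the zero path. By (F2),
$$y^{-1}Q^y_{m_\lambda}[F;\zeta>1]=\mathbf n\big[F(X_\lambda);\ \zeta(X_\lambda)>1\big]. \tag{10}$$

An excursion starts at $0$ and is immediately positive, so $\tau_y\to0$. By Theorem 1, almost everywhere we have $A_{m_\lambda}(\tau_y)\to0$, and hence
$$\|X_\lambda-e_*\|\to0,\qquad\zeta(X_\lambda)=A_{m_\lambda}(\zeta)-A_{m_\lambda}(\tau_y)\to A_*(\zeta). \tag{11}$$
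Since $A_*(\zeta)\ne1$ almost everywhere, the integrand in (10) converges almost everywhere to $F(e_*)\mathbf 1_{\{A_*(\zeta)>1\}}$. By (9), its absolute value is at most $(\sup|F|)\,\mathbf 1_{D'}$ for large $\lambda$. Bounded convergence gives (6). ∎

This completes the proof of Theorems 2.9 and 2.16 of [FY].

## 6. Complement: removing (P)

Let $m\in\mathcal M$ satisfy only (R). Define $\tilde m(z)=m(z)$ for $z\ge1$ and $\tilde m(z)=m(1)+z-1$ for $z<1$. Then $\tilde m$ satisfies (P), and it satisfies (R) with the same $\alpha$ and $K$. So Section 5 applies to $\tilde m$, and yields strings $\tilde m_\lambda$, paths $\tilde X_\lambda$ and a set $D'$.

Define $m_\lambda$ and $X_\lambda$ from $m$ as before. Step 1 of Section 5 and identity (10) do not use (P), so it remains to find the limit of (10).

Put
$$H(t)=\int_{(0,1]}\ell(t,z)\,(dm+d\tilde m)(z),$$
so that $\|A_m-A_{\tilde m}\|\le H(\zeta)$. Since $Q^b[\ell(\zeta,z)]\le z$, the functional $H$ is almost surely finite and continuous under every $Q^b$. It is additive, and $H(\tau_1)=0$ for a path started above $1$. Thus Steps 1 and 2 of Lemma 3 apply with $a=1$ and $H$ in place of $S_1$. They give a constant $\kappa'$ such that
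$$Q^x(H(\zeta)\ge s\kappa')\le4^{1-s}\qquad(s>0).$$

Let $N_\lambda$ be the set of excursions with $M\ge y$ for which the clocks of $m_\lambda$ and $\tilde m_\lambda$, evaluated on $\theta_{\tau_y}e$, differ somewhere by more than $\lambda^{-1/2}$. By (F2) and (5),
$$\mathbf n(N_\lambda)\le\frac ux\,Q^x\big(H(\zeta)>\sqrt\lambda\big)\le\frac ux\,4^{1-\sqrt\lambda/\kappa'}.$$
This tends to $0$, because (7), applied to $\tilde m$, gives $u^{1-\beta}=O(\lambda)$.

Let $X'_\lambda$ equal $\tilde X_\lambda$ on $N_\lambda$ and $X_\lambda$ elsewhere. Replacing $X_\lambda$ by $X'_\lambda$ changes the integral in (10) by at most $2\sup|F|\cdot\mathbf n(N_\lambda)$, which tends to $0$.

The lifetimes of $X'_\lambda$ and $\tilde X_\lambda$ differ by at most $\lambda^{-1/2}$, and by (3),
$$\|X'_\lambda-\tilde X_\lambda\|\le\omega(\tilde X_\lambda,\lambda^{-1/2})\le\omega(e_*,\lambda^{-1/2})+2\|\tilde X_\lambda-e_*\|.$$
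So by (11) for $\tilde X_\lambda$, almost everywhere $\|X'_\lambda-e_*\|\to0$ and $\zeta(X'_\lambda)\to A_*(\zeta)$. By (9) for $\tilde m_\lambda$, we have $\zeta(X'_\lambda)\le\frac12+\lambda^{-1/2}\le1$ outside $D'$ for large $\lambda$. Bounded convergence on $D'$ again gives (6). This proves Theorem 2 as stated. ∎
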